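\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\rhobar}{{\overline{\rho}}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CI}{\mathcal{I}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\unr}{\mathrm{unr}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{im}

\begin{document}

\title{Witt vector lifts of mod $\ell$ representations of
arithmetic fundamental groups\\
{\small (A short proof of a theorem of B\"ockle and Khare)}}
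\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X$ be a curve over a finite field of characteristic $p\neq\ell$.
By a theorem of B\"ockle and Khare, a mod $\ell$ representation of
$\pi_1(X)$ with large image and mild ramification lifts to the Witt
vectors once finitely many points are removed from $X$. We give a short
proof. It keeps Ramakrishna's auxiliary places but uses no deformation
rings, and for odd $\ell$ its local theory consists of two pieces of
linear algebra. For $\ell=2$ the usual condition at an auxiliary place is
one dimension too small. We get around this with places whose inertia
acts by signs.
\end{abstract}

\section{The main result: lifting over function fields}

Throughout, $X$ is a smooth, geometrically irreducible curve over a
finite field of characteristic $p$. We write $K$ for its function field
and $S$ for the finite set of places of $K$ that are not points of $X$.
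Let $\F$ be a finite field of characteristic $\ell\neq p$, and let
$W=W(\F)$ be its ring of Witt vectors.

The function field analog of Serre's conjecture, formulated by B\"ockle
and Khare in \cite{BK}, predicts that every absolutely irreducible
continuous $\rhobar:\pi_1(X)\to\GL_n(\F)$ is \emph{automorphic}. This
means that it is a reduction of the $\ell$-adic representation attached
to a cuspidal automorphic representation of $\GL_n(\mathbf{A}_K)$. By
Lafforgue's theorem \cite{Laf}, every irreducible
$\overline{\mathbf{Q}}_\ell$-representation of $G_K$ that is finitely
ramified and has determinant of finite order is so attached. The problem
is therefore to lift $\rhobar$. We reprove the lifting criterion of
\cite{BK}, which is Theorem~\ref{general} below, and its principal case:

\begin{theorem}[{\cite[Theorem 1.1]{BK}}]\label{main}
Let $\rhobar:\pi_1(X)\to\SL_n(\F)$ be continuous and surjective, with
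$|\F|\ge4$ and $\ell\nmid n$. Suppose that at each $v\in S$ the
ramification of $\rhobar$ is tame or has order prime to $\ell$. Then for
some finite set $T$ of places of $X$ there is a lift
$\rho:\pi_1(X\setminus T)\to\SL_n(W)$ of $\rhobar$. In particular
$\rhobar$ is automorphic.
\end{theorem}

As in \cite{BK}, the global argument is that of Ramakrishna
\cite{Ra1,Ra2} and Taylor \cite{Ta}. The saving is in the local theory,
which occupies most of \cite{BK}. There, versal rings are constructed at
the ramified and the auxiliary places and proved smooth, Taylor's seven
axioms are verified for both, and the local Tate pairing is computed on
$2$-cocycles. All of this can be dropped. Like Ramakrishna, we use only
sets of $W$-valued lifts that are stable under twisting. One explicit
family serves both types of auxiliary place (Proposition~\ref{Rplace}),
and Frobenius need not be regular. One argument serves both types of
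ramification (Proposition~\ref{rplace}). For odd $\ell$ the proof ends in
Section~\ref{odd}.

Section~\ref{two} treats $\ell=2$. Here an additional idea is required,
because the dimension count at auxiliary places fails, and as far as we
can see it also fails in \cite{BK} (Remark~\ref{failure}). The new step is
Proposition~\ref{approx}. This section also covers two cases that are
included in the statements of \cite{BK} but not in its proofs, namely the
image $\SL_3(\F_4)$ and the field $\F=\F_2$. All references to \cite{BK}
are to the arXiv version.

\medskip

Other lifting theorems are now available. For odd $\ell$, de Jong's
conjecture \cite{dJ}, proved by Gaitsgory \cite{Ga}, gives lifts with no
new ramification. Luo \cite{Lu} gives finitely ramified lifts of arbitrary
residual representations of global fields. Both allow the coefficient ring
to be a ramified extension of $W$, so neither contains Theorem~\ref{main}.
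For Ramakrishna's method in higher rank over number fields, see
\cite{CHT,Ma,FKP}.

Several ideas below are borrowed. Minimal lifts are studied in
\cite{Bo,CHT}, and lifting inertia before Frobenius is also the method of
\cite{BK,BCT,Lu}. Split auxiliary places, and local conditions that work
only modulo high powers of $\ell$, come from \cite{HR} and \cite{FKP}.
Proposition~\ref{approx} solves a larger lifting problem and then
specializes, in the spirit of Shafarevich's shrinking method
\cite[Ch.~IX, \S6]{NSW}. Its closest relative that we know is in
\cite{Lu}, which uses auxiliary variables and places with diagonal inertia
of finite order.

\section{Proof of the lifting theorem}

We first state the general criterion and deduce Theorem~\ref{main} from
it. Fix a continuous $\rhobar:\pi_1(X)\to\GL_n(\F)$. The Teichm\"uller
lift settles $n=1$, so let $n\ge2$. Let $\g$ be the space of trace zero
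matrices in $M_n(\F)$, with $G_K$ acting by conjugation through $\rhobar$.
Let $\chi$ be the mod $\ell$ cyclotomic character, $E$ the fixed field of
$\ker\rhobar\cap\ker\chi$, and $G=\Gal(E/K)$. A class in $H^1(K,\g)$ or
$H^1(K,\g(1))$ is \emph{inflated} if it comes from $G$, that is, if it
vanishes on $G_E$. We write $G_v\supset I_v$ for decomposition and inertia
groups at $v$.

Say that $\sigma\in G$ \emph{has a block} if
$\rhobar(\sigma)=A_1\oplus A_2$ in some basis, where $A_1$ has size $2$ and
shares no eigenvalue in $\overline\F$ with $A_2$. The upper left
$2\times2$ block of a matrix $Y$ is then denoted by $Y_1$. An
\emph{$R$-class} is an element $\sigma$ together with a block of the form
\[
A_1=\lambda\begin{pmatrix}\chi(\sigma)&1\\0&1\end{pmatrix},
\qquad\lambda\in\F^\times .
\]
It has \emph{type (II)} if $\chi(\sigma)=1$. An $R$-class of type (II)
\emph{detects} an inflated class $\phi$ if
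\[
\phi(\sigma)_1\notin\F\cdot1+(\sigma-1)M_2(\F).
\]
We say that $\rhobar$ has \emph{sufficiently many $R$-classes} if
\begin{itemize}
\item[(R1)] an $R$-class exists, or $\ell=2$ and some element of $G$ has a
block;
\item[(R2)] every nonzero inflated class that is unramified at all places
of $S$ is detected by an $R$-class of type (II).
\end{itemize}

\begin{theorem}[{cf.\ \cite[Theorem 2.1]{BK}}]\label{general}
Suppose that
\begin{itemize}
\item[(a)] $\g$ is an irreducible $\F_\ell[G]$-module,
\item[(b)] $\rhobar$ has sufficiently many $R$-classes,
\item[(c)] at each $v\in S$ the ramification is tame or has order prime to
$\ell$.
\end{itemize}
Then there are a finite set $T$ of places of $X$ and a lift
$\rho:\pi_1(X\setminus T)\to\GL_n(W)$ of $\rhobar$ whose determinant is the
Teichm\"uller lift of $\det\rhobar$. At each $v\in S$, the lift is minimal
and has the same conductor as $\rhobar$.
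\end{theorem}

\begin{remark}
Hypothesis (b) follows from its namesake in \cite{BK}. There
$\rhobar(\sigma)$ must also be regular, and classes are detected on the
trace zero part of the block. For odd $\ell$ that part is $M_2(\F)/\F$, so
detection means the same thing. For $\ell=2$ it is not a direct summand.
But then $1\in(\sigma-1)M_2(\F)$, so a class not detected in our sense
already vanishes in $H^1(\langle\sigma\rangle,M_2(\F))$.

Minimality is defined in Section~\ref{ramified} and agrees with the notion
in \cite[\S2.3]{BK}. It gives $\rho(I_v)\cong\rhobar(I_v)$ when
$\ell\nmid|\rhobar(I_v)|$. This isomorphism is written in
\cite[Theorem 2.1(iv)]{BK} for all tame $v$, where it has to be read as
minimality: for $\ell\ge5$ the group $\GL_2(W)$ has no element of order
$\ell$.
\end{remark}

By (a), $\g$ has no nonzero invariants, so $\ell\nmid n$ and the commutant
of $\rhobar$ is $\F$. Also $\rhobar$ has no proper nonzero stable subspace,
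since the stabilizer of one in $\g$ would be a proper nonzero submodule.
Thus $\rhobar$ is absolutely irreducible, and Lafforgue's theorem gives:

\begin{cor}
Under the hypotheses of Theorem~\ref{general}, $\rhobar$ is automorphic.
\end{cor}

Theorem~\ref{main} now follows from the next proposition.

\begin{prop}
If $\im\rhobar=\SL_n(\F)$, $|\F|\ge4$ and $\ell\nmid n$, then (a) and (b)
hold.
\end{prop}

\begin{proof}
A nonzero $\F_\ell[G]$-submodule of $\g$ contains a nonzero vector fixed by
the upper unitriangular group, that is, a multiple of the matrix unit
$E_{1n}$. Diagonal matrices scale it by any nonzero square, and squares
generate $\F$ additively. So the submodule contains $\F E_{1n}$, whose
conjugates span $\g$. This proves (a).

Since $\SL_n(\F)$ is perfect, $G=\SL_n(\F)\times\im\chi$. For (R1) take
$\sigma=(A_1\oplus1_{n-2},1)$, with
$A_1=-\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ if $\ell$
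is odd and $A_1=\mathrm{diag}(\alpha,\alpha^{-1})$, $\alpha\neq0,1$, if
$\ell=2$. By \cite{CPS}, our hypotheses give $H^1(\SL_n(\F),\g)=0$ unless
$(n,|\F|)=(2,5)$. As $\im\chi$ has order prime to $\ell$, all inflated
classes then vanish. In the remaining case $\langle\sigma\rangle$ contains
a Sylow $5$-subgroup of $G$, so $\sigma$ detects every nonzero inflated
class.
\end{proof}

\subsection{Strategy of the proof}\label{strategy}

Assume (a)--(c), and let $\eta$ be the Teichm\"uller lift of
$\det\rhobar$. Coefficient rings are local $W$-algebras, finite over $W$,
with residue field $\F$. A \emph{lift}, global or local, is always
continuous with determinant $\eta$. Two lifts are \emph{equivalent} if they
are conjugate by a matrix with trivial reduction. If a local
representation has the correct determinant on inertia, a unique unramified
twist with trivial reduction corrects it on all of $G_v$, because
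$\ell\nmid n$. We call this \emph{normalizing}. It changes nothing modulo
an ideal for which the determinant was already correct.

At a place $v$, let $q=q_v$ be the order of the residue field, $s=s_v$ a
Frobenius element and $t=t_v$ a lift of a generator of tame inertia. In the
tame quotient $sts^{-1}=t^q$. For $v\notin S$ all lifts and cocycles are
tame, and we describe them by their values at $s$ and $t$. When we
prescribe the image of $s_v$ by Chebotarev's theorem, $G_v$ is chosen
accordingly.

Let $M$ be a finite $\F_\ell[G_K]$-module and $M'=\Hom(M,\mu_\ell)$. The
form $\mathrm{Tr}_{\F/\F_\ell}\tr(YY')$ identifies $\g'$ with $\g(1)$.
Given subgroups $L_v\subset H^1(G_v,M)$ for all places $v$, almost all equal
to the unramified subgroup $H^1_\unr$, define the finite groups
\begin{align*}
H_L&=\{c\in H^1(K,M): c|_{G_v}\in L_v\text{ for all }v\},\\
H_L^*&=\{\xi\in H^1(K,M'): \xi|_{G_v}\in L_v^\perp\text{ for all }v\}.
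\end{align*}
We use the following standard facts
(\cite[Ch.~VII, VIII]{NSW}, see also \cite[\S2.3]{DDT}).
\begin{itemize}
\item[(D1)] The Tate pairing $\langle\ ,\ \rangle_v$ between $H^1(G_v,M)$
and $H^1(G_v,M')$ is perfect, and the unramified subgroups are exact
annihilators. Moreover $H^1_\unr(G_v,M)=M^{I_v}/(s-1)M^{I_v}$ has the same
order as $M^{G_v}$.
\item[(D2)] The local pairings of two global classes sum to zero. If
$H_L^*=0$, then $H^2(K,M)\to\prod_vH^2(G_v,M)$ is injective and
$H^1(K,M)\to\bigoplus_vH^1(G_v,M)/L_v$ is surjective.
\item[(D3)] For $M=\g$ and $\F$-subspaces $L_v$, since $\g$ and $\g(1)$
have no invariants,
\[
\dim H_L-\dim H_L^*=\sum_v(\dim L_v-\dim\g^{G_v}).
\]
\end{itemize}
If $M$ and $\xi\in H^1(G_v,M')$ are unramified, then up to a factor in
$\F_\ell^\times$
\begin{equation}\label{pairing}
\langle c,\xi\rangle_v=\langle c(t),\xi(s)\rangle .
\end{equation}
Indeed, $c|_{I_v}$ is a $G_v$-map $\mu_\ell\to M$. Modulo unramified
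classes, $c$ is the image under this map of the Kummer class of a
uniformizer. So we may take $M=\mu_\ell$, where \eqref{pairing} follows from
(D1).

Let $\fa$ be an ideal in a finite coefficient ring $A$, with
$\fa^2=\ell\fa=0$. Given a lift to $A/\fa$, let $M_n^0(\fa)$ be the module
of trace zero matrices with entries in $\fa$. Any two further lifts to $A$
differ by a \emph{twist} $r\mapsto(1+c)r$, with $c$ a cocycle in this
module. Coboundaries give equivalent lifts.

\begin{lemma}\label{step}
Let $\rho$ be a global lift to $A/\fa$, let $M=M_n^0(\fa)$, and suppose
$H_L^*=0$. For each $v$ let $r_v$ lift $\rho|_{G_v}$ to $A$, with almost all
$r_v$ unramified. Then $\rho$ has a lift to $A$ which at each $v$ is a twist
of $r_v$ by a class in $L_v$.
\end{lemma}

\begin{proof}
The obstruction in $H^2(K,M)$ vanishes locally, hence globally by (D2). A
global lift differs from the $r_v$ by an element of
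$\bigoplus_vH^1(G_v,M)/L_v$. By (D2) a global twist removes it.
\end{proof}

A \emph{local condition of level $m_0\ge1$} at $v$ is a pair
$(\CC_v,L_v)$. Here $\CC_v$ is a nonempty compact set of lifts of
$\rhobar|_{G_v}$ to $W$, closed under equivalence, and
$L_v\subset H^1(G_v,\g)$ is an $\F$-subspace with
$\dim L_v\ge\dim\g^{G_v}$. We require that for $r\in\CC_v$, $[c]\in L_v$ and
$m\ge m_0$,
\begin{equation}\label{stable}
(1+\ell^mc)r\ \text{ is congruent modulo $\ell^{m+1}$ to a member of }\CC_v.
\end{equation}
The unramified lifts, with $L_v=H^1_\unr$, are an example of level $1$. A
\emph{system} is a choice of local condition at every place, almost always
this one.

\begin{lemma}\label{limit}
Suppose a system of level $m_0$ has $H_L^*=0$, and some global lift to
$W/\ell^{m_0}$ is at each $v$ the reduction of a member of $\CC_v$. Then
there is a lift $\rho$ to $W$ with $\rho|_{G_v}\in\CC_v$ for all $v$.
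\end{lemma}

\begin{proof}
By Lemma~\ref{step} and \eqref{stable}, such a lift modulo $\ell^m$,
$m\ge m_0$, extends to such a lift modulo $\ell^{m+1}$. Pass to the limit,
using compactness of the $\CC_v$.
\end{proof}

To make $H_L^*$ vanish we use auxiliary places. Let $\sigma\in G$, let
$0\neq N\in\g$ satisfy $\sigma N=\chi(\sigma)N$, and let $b$ be a nonzero
linear form on $\g$. Call $(\sigma,N,b)$ \emph{auxiliary} if each place
$w\notin S$ with $s_w\mapsto\sigma$ has a local condition with
\begin{equation}\label{aux}
L_w=\{[c]: c(t)\in\F N,\ b(c(s))=0\}.
\end{equation}

\begin{lemma}[Key lemma]\label{key}
Let $(\sigma,N,b)$ be auxiliary, with $\sigma=1$ if $\ell=2$. Suppose given
a system and a finite set $\Sigma\supset S$ such that no nonzero inflated
class lies in $L_v$ for all $v\in\Sigma$, or in $L_v^\perp$ for all
$v\in\Sigma$. Then one can achieve $H_L^*=0$ by replacing the unramified
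condition by \eqref{aux} at finitely many places outside $\Sigma$.
\end{lemma}

We prove this in Section~\ref{odd}, after constructing the local
conditions.

\subsection{Local lifts at $R$-places}\label{auxiliary}

Let $w\notin S$. In a chosen basis put $N=E_{12}$, $e=1_2\oplus0_{n-2}$ and
$P=\left(\begin{smallmatrix}q&\beta\\0&1\end{smallmatrix}\right)$, where
$\beta\in\{0,1\}$. We consider lifts to $W$ of the form
\begin{equation}\label{family}
r(s)=\Phi=\mu P\oplus B,\qquad r(t)=\Theta=1+xN,\qquad x\in\ell W.
\end{equation}
The relation $\Phi\Theta\Phi^{-1}=\Theta^q$ holds for all $\mu,B,x$, and
normalizing preserves the form. Lifts of this form, with $\beta=1$, exist at
every \emph{$R$-place}, that is, whenever $s_w$ maps to an $R$-class.

We vary $r$ by replacing $(\mu,B,x)$ with $((1+y)\mu,(1+D)B,x+y')$ and
conjugating by $1+Z$. To first order in $\pi=(Z,y,D,y')$, this multiplies
$r(s)$ and $r(t)$ on the left by $1+\partial_s\pi$ and $1+\partial_t\pi$,
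where
\begin{equation}\label{derivative}
\begin{aligned}
\partial_s\pi&=Z-\Phi Z\Phi^{-1}+ye+(0\oplus D),\\
\partial_t\pi&=Z-\Theta Z\Theta^{-1}+y'N.
\end{aligned}
\end{equation}

\begin{lemma}\label{hyperplane}
Over a field of characteristic $\neq2$, suppose that $P$ is not scalar and
that $\mu P$ and $B$ have no common eigenvalue. Put $P^0=P-\frac12\tr P$.
Then the image of $\partial_s$ is the hyperplane $\{Y:\tr(P^0Y_1)=0\}$.
\end{lemma}

\begin{proof}
The map $Z\mapsto Z-\Phi Z\Phi^{-1}$ is bijective on the off-diagonal
blocks, and $D$ fills the lower block. On the upper block the image of this
map is the orthogonal complement, for the trace form, of the centralizer
$\langle1,P^0\rangle$ of $P$. The identity is orthogonal to $P^0$ but not to
$1$.
\end{proof}

\begin{prop}\label{Rplace}
Let $\ell$ be odd, let $\sigma$ be an $R$-class, and put
$b(Y)=\tr(P^0Y_1)$ for $Y\in\g$. Then $(\sigma,N,b)$ is auxiliary, with local
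conditions of level $1$. An inflated class detected by $\sigma$ does not lie
in $L_w$, respectively $L_w^\perp$.
\end{prop}

\begin{proof}
The form $b$ depends only on the $R$-class, is nonzero on $\g$, and kills
$(\sigma-1)\g$. So \eqref{aux} has dimension $\dim\g^{G_w}$. Let $\CC_w$
consist of the lifts equivalent to one of the form \eqref{family}. For $c$
as in \eqref{aux}, Lemma~\ref{hyperplane} over $\F$ gives $\pi$ with
$\partial_s\pi\equiv c(s)$ modulo $\ell$. Since $\Theta\equiv1$, we can
choose $y'$ so that also $\partial_t\pi\equiv c(t)$. Varying $r$ by
$\ell^m\pi$ and normalizing proves \eqref{stable}.

In type (II) we have $b(Y)=\tr(NY)$, and by Lemma~\ref{hyperplane} $\sigma$
detects $\phi$ exactly when $\tr(N\phi(\sigma))\neq0$. The last assertion
follows from \eqref{aux} and \eqref{pairing}.
\end{proof}

\begin{remark}\label{failure}
For $\ell=2$ and $\beta=1$, the matrix
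$Z=\left(\begin{smallmatrix}1&0\\1&0\end{smallmatrix}\right)$ satisfies
$Z-PZP^{-1}\equiv1$ modulo $2$. Varying $\mu$ then gives a coboundary, and
the tangent space of the family is one dimension too small. The same
direction is counted as nonzero in the computation of $\dim L_v$ in
\cite[\S2.2]{BK}.
\end{remark}

\subsection{Local lifts at residually ramified places}\label{ramified}

Let $v\in S$. By (c), $\rhobar|_{I_v}$ factors through the quotient
$\Delta\times\Z_\ell$ of $I_v$, where $\Delta$ is the prime-to-$\ell$ part
of $\rhobar(I_v)$. Conjugation by $s$ preserves $\Delta$ and sends a
generator $u$ of $\Z_\ell$ to $u^q$. Call a module for this group
\emph{minimal} if it is a direct sum of modules
\[
U\otimes_WW[u]/(u-1)^j,\qquad U\text{ a $W[\Delta]$-lattice}.
\]
Since $\F[\Delta]$ is semisimple, the complements in the usual construction
of the Jordan form of $\rhobar(u)$ can be chosen $\Delta$-stable. Every
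finite $\F[\Delta]$-module lifts to a $W[\Delta]$-lattice, and such lattices
are projective. Hence $\rhobar|_{I_v}$ is the reduction of some
$\tau:I_v\to\GL_n(W)$ whose module $V$ is minimal. A lift of
$\rhobar|_{G_v}$ to a ring $A$ is \emph{minimal} if it is equivalent to one
that restricts to $\tau$ on $I_v$.

\begin{prop}\label{rplace}
Minimal lifts can be lifted to minimal lifts along any surjection of
coefficient rings. The minimal lifts to $W$, with $L_v=H^1_\unr(G_v,\g)$,
form a local condition of level $1$. They have the same conductor as
$\rhobar|_{G_v}$.
\end{prop}

\begin{proof}
For minimal modules $V_1,V_2$ and any $W$-algebra $A$ we have
\begin{equation}\label{basechange}
\Hom_{A[I_v]}(V_1\otimes A,V_2\otimes A)=\Hom_{W[I_v]}(V_1,V_2)\otimes A.
\end{equation}
Indeed, for $V_1=U\otimes W[u]/(u-1)^j$ the left side consists of the
$\Delta$-maps from $U$ to the kernel of $(u-1)^j$ on $V_2\otimes A$. This
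kernel visibly commutes with base change, and $U$ is projective.

The module $V^s$ of $g\mapsto\tau(sgs^{-1})$ is again minimal, because
$u\mapsto u^q$ is an automorphism of $W[u]/(u-1)^j$. An extension of $\tau$
to $G_v$ over $A$ is the same as an $I_v$-isomorphism
$V\otimes A\to V^s\otimes A$, the image of $s$. By \eqref{basechange} these
lift along surjections. As $\det\tau$ has order prime to $\ell$, it equals
$\eta|_{I_v}$, so we can normalize. This proves the first assertion, and
shows that minimal lifts to $W$ exist.

An unramified class has a representative vanishing on $I_v$, and twisting
by it preserves minimality. This gives \eqref{stable}, and (D1) gives the
dimension. Finally, wild inertia acts through $\Delta$, so the Swan
conductors agree. The rank of $V^{I_v}$ equals $\dim(V/\ell V)^{I_v}$ by
\eqref{basechange} with $V_1=W$.
\end{proof}

\subsection{Proof of the key lemma, and of Theorem~\ref{general} for odd
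$\ell$}\label{odd}

\begin{proof}[Proof of Lemma~\ref{key}]
Suppose $0\neq\phi\in H_L^*$. By (D3) there is $0\neq\psi\in H_L$. Neither
class is inflated, so by (a) cocycles representing them restrict to
surjective homomorphisms from $G_E$ to $\g(1)$ and $\g$. Lift $\sigma$ to
$g_0\in G_K$, with $g_0=1$ if $\ell=2$. Each of the equations
\[
\tr(N\phi(gg_0))=0,\qquad b(\psi(gg_0))=0
\]
defines in $G_E$ a coset of a subgroup of index $|\F|$. The two cosets do
not cover $G_E$: for odd $\ell$ the index is at least $3$, and for $\ell=2$
they are proper subgroups. By Chebotarev's theorem there is a place
$w\notin\Sigma$ carrying the unramified condition, with $s_w\mapsto\sigma$,
$\tr(N\phi(s_w))\neq0$ and $b(\psi(s_w))\neq0$. Impose \eqref{aux} at $w$.

Let $\xi$ lie in the new group $H_L^*$. It is orthogonal to $\F\psi$ at
every place other than $w$, and hence at $w$ by (D2). At $w$ it is also
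orthogonal to the unramified classes with $b(c(s))=0$. Together with $\psi$
these span $H^1_\unr(G_w,\g)$. So $\xi$ is unramified at $w$ and lies in the
old group $H_L^*$. By \eqref{pairing}, $\xi\neq\phi$. The group has become
smaller and the hypotheses still hold, so we can repeat.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{general} for odd $\ell$]
Impose the minimal condition on $S$. For each $R$-class of type (II), impose
the condition of Proposition~\ref{Rplace} at one corresponding place, these
places being distinct. Elsewhere impose the unramified condition. By (R2)
and Proposition~\ref{Rplace}, this system satisfies the hypothesis of
Lemma~\ref{key}, and (R1) supplies an auxiliary triple. We obtain a system
of level $1$ with $H_L^*=0$. Apply Lemma~\ref{limit}, starting from
$\rhobar$.
\end{proof}

\subsection{Proof of Theorem~\ref{general} for $\ell=2$}\label{two}

Now $n\ge3$ is odd, $\chi=1$, $\g'=\g$ and $[\g,\g]=\g$. The family
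\eqref{family} still yields local conditions, but of higher level. To start
Lemma~\ref{limit}, we then construct a lift modulo $2^m$ with prescribed
behavior at finitely many places. This introduces ramification, but of a
kind that leaves all the spaces $L_v$ unchanged.

\subsubsection*{Local conditions of higher level}

\begin{lemma}\label{high}
Let $r$ be a lift of the form \eqref{family} such that $\mu P$ and $B$ have
no common eigenvalue in characteristic zero. Let $\mathcal L$ be the lattice
of pairs of integral trace zero matrices in the image of
$\partial=(\partial_s,\partial_t)$ over $W[1/2]$. There is a local condition
containing all lifts \eqref{family} close to $r$, for which $L_w$ consists
of the classes $[c]$ with $(c(s),c(t))$ in the reduction of $\mathcal L$.
\end{lemma}

\begin{proof}
Choose $d\ge0$ such that each element of $2^d\mathcal L$ is $\partial\pi$ for
an integral $\pi$. Let $\CC_w$ consist of the lifts equivalent to a
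variation of $r$ by parameters $\pi_0\equiv0\bmod2^{d+1}$. The variation is
a power series in $\pi_0$ with integral coefficients. So if $m\ge2d+1$ and
$\partial\pi=2^dc$, replacing $\pi_0$ by $\pi_0+2^{m-d}\pi$ multiplies it by
$1+2^mc$ modulo $2^{m+1}$. Thus each $c\in\mathcal L$ reduces to a cocycle,
and \eqref{stable} follows on normalizing.

By Lemma~\ref{hyperplane}, and because it contains $(0,N)$, the image of
$\partial$ has dimension at least $n^2$. As $\tr\partial_t=0$, the saturated
lattice $\mathcal L$ has rank at least $\dim\g$. The coboundaries have
dimension $\dim\g-\dim\g^{G_w}$, so $\dim L_w\ge\dim\g^{G_w}$.
\end{proof}

Whenever we use this lemma at a place $w$, we fix $\Phi=\Phi_w$ and write
$r_{w,x}$ for the lift \eqref{family}.

If $w\notin S$ splits in $E$, take $\beta=0$ and let $\Phi_w$ be the
normalization of $P\oplus q^21_{n-2}$. For $r=r_{w,0}$,
Lemma~\ref{hyperplane} shows that $L_w$ is given by \eqref{aux} with
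$b(Y)=Y_{11}-Y_{22}$. Hence
\begin{equation}\label{split}
(1,\ E_{12},\ Y\mapsto Y_{11}-Y_{22})\quad\text{is auxiliary.}
\end{equation}

Two finite sets $T_0,T_1$ will take care of inflated classes. If
$H^1(G,\g)=0$, as in Theorem~\ref{main}, take both empty and skip the next
lemma. Otherwise choose three new places outside $S$ for each $R$-class
$\sigma$. Two have Frobenius $\sigma$ and $\beta=1$; put one in $T_0$ and
one in $T_1$. The third goes into $T_1$ and has Frobenius $\sigma^2$, whose
block is scalar. There we take $\beta=0$ and exchange the first two basis
vectors. At $w\in T_0$, impose the condition of Lemma~\ref{high} for
$r_{w,2}$.

\begin{lemma}\label{inflated}
Let $\phi\neq0$ be inflated and unramified on $S$. Then $\phi\notin L_w$ for
some $w\in T_0$, and $\tr(N\phi(s_w))\neq0$ for some $w\in T_1$.
\end{lemma}

\begin{proof}
Let $\sigma$ detect $\phi$, and put $Y=\phi(\sigma)_1$. The space
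$(\sigma-1)M_2(\F)$ is the orthogonal complement of $\langle1,E_{12}\rangle$,
so $Y_{21}\neq0$ or $\tr Y\neq0$. If $Y_{21}=0$, then
$\phi(\sigma^2)_1=Y+\sigma Y=(\tr Y)E_{12}$. This gives the claim about
$T_1$.

At the place of $T_0$ belonging to $\sigma$, an unramified class in $L_w$
comes from an integral pair $\partial\pi$ with $\partial_t\pi\equiv0\bmod2$.
By \eqref{derivative},
\[
(\partial_t\pi)_{11}=-2Z_{21},\qquad(\partial_s\pi)_{11}=y-Z_{21}/q,
\]
so $Z_{21}$ and $y$ are integral. Then $(\partial_s\pi)_{21}=(1-1/q)Z_{21}$
and $\tr(\partial_s\pi)_1=2y$ are both even. So this class is not $\phi$.
\end{proof}

\subsubsection*{Lifts modulo $2^m$}

By (R1), fix $\sigma_0\in G$ with a block. A \emph{sign place} is a place
$v\notin S\cup T_1$ with $s_v\mapsto\sigma_0$. By Hensel's lemma, any lift of
the matrix $\rhobar(\sigma_0)$ commutes with a unique idempotent $\tilde e$
lifting $e$, and is equivalent to a block diagonal matrix.

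Let $\Lambda$ be a coefficient ring that is free over $W$. A local lift $r$
to a quotient of $\Lambda$ is \emph{admissible} if, up to equivalence,
\begin{itemize}
\item for $v\in S$, it is minimal;
\item for $v\in T_1$, we have $r(s)=\Phi_v$ and $r(t)=1+xN$, with $x$ in the
maximal ideal;
\item for other $v$, either $r$ is unramified, or $v$ is a sign place,
$r(s)$ is block diagonal and $r(t)=\zeta1_2\oplus1_{n-2}$ for some
$\zeta\in\Lambda$ with $\zeta^2=1$.
\end{itemize}
Admissible lifts can be lifted admissibly to $\Lambda$, by
Proposition~\ref{rplace} in the first case and visibly in the others.

For $M=M_n^0(\fa)$ as in Lemma~\ref{step}, put $L_v(M)=H^1_\unr(G_v,M)$ if
$v\notin T_1$. For $v\in T_1$, let $L_v(M)$ consist of the classes with
$c(s)=0$ and $c(t)\in\fa N$, in a basis that puts $r$ in the above form.
Twisting by $L_v(M)$ preserves admissibility. At a sign place this is because
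$s-1$ is bijective on the off-diagonal blocks, so the unramified classes are
exactly those represented with $c(t)=0$ and $c(s)$ block diagonal.

Put $R=\Lambda/2$, with maximal ideal $\fm$, and
$\Gamma_R=\ker(\SL_n(R)\to\SL_n(\F))$. Let $\CI\subset G_E$ be the closed
normal subgroup of $G_K$ generated by the $I_v$ with $v\notin S\cup T_1$. A
global lift $\rho$ to $R$ is \emph{large} if it is everywhere admissible and
$\rho(\CI)=\Gamma_R$. For $\Lambda=W$, the representation $\rhobar$ itself is
large. At a sign place where $\rho$ is unramified, let $\kappa_v$ be the
cocycle in $M_n^0(R)$ with $\kappa_v(s)=0$ and $\kappa_v(t)=\tilde e$.

\begin{lemma}\label{signs}
Let $\rho$ be large and $M=M_n^0(R)$. Let $\Sigma$ be a finite set of places
outside $S\cup T_1$ at which $\rho$ is unramified. There is a finite set $Q$
of sign places outside $\Sigma$, at which $\rho$ is unramified, such that
$H_L^*=0$ for
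\[
L_v=\begin{cases}
0&v\in\Sigma,\\
H^1_\unr+\F_2\kappa_v&v\in Q,\\
L_v(M)&\text{otherwise,}
\end{cases}
\]
whichever bases are used at $T_1$.
\end{lemma}

\begin{proof}
There are finitely many choices of bases, and enlarging $Q$ does no harm, so
fix one choice. Let $H^*$ be the finite $R$-module $H_L^*$ for
$Q=\emptyset$. We must show that each nonzero $\xi\in H^*$ pairs
nontrivially with some $\kappa_v$. Note that $M'[\fm]=(M/\fm M)'=\g$.

We first claim that $\xi$ does not vanish on $\ker\rho$. The classes in $H^*$
that vanish there form an $R$-module, so it suffices to show that such a
class is zero when it is killed by $\fm$. We argue as in \cite[\S3.5]{MR}.
Generators of $\fm$ embed $M'/\g$ in a power of $M'$. All composition factors
of the cokernel are $\g$, so this embedding is injective on $H^1$. Our class
therefore comes from some $\xi_0\in H^1(K,\g)$ vanishing on $\ker\rho$.

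The maps $L_v(M)\to L_v(\g)$ are surjective, by \eqref{basechange} on $S$ and
by the explicit descriptions elsewhere. So $\xi_0$ is orthogonal to
$L_v(\g)$ for all $v\notin\Sigma$, while $I_v\subset\ker\rho$ for
$v\in\Sigma$. Hence $\xi_0$ is unramified outside $T_1$ and vanishes on
$\CI\cdot\ker\rho=G_E$. By \eqref{pairing}, $\tr(N\xi_0(s_w))=0$ for all
$w\in T_1$. Lemma~\ref{inflated} gives $\xi_0=0$, proving the claim.

Thus $\xi(\ker\rho)$ is a nonzero $G_K$-stable subgroup of $M'$. It contains
a nonzero vector fixed by the $2$-group $\Gamma_R$. By $[\g,\g]=\g$ and
Nakayama's lemma, the $\Gamma_R$-coinvariants of $M$ are $M/\fm M$, so
$(M')^{\Gamma_R}=\g$. By (a), $\xi(\ker\rho)$ contains $\g$. Let $g_0$ lift
$\sigma_0$, and let $\tilde e$ be the idempotent of $\rho(g_0)$. Since $e$ is
a nonzero element of $\g$, we have $\langle\tilde e,\xi(gg_0)\rangle\neq0$ for
some $g\in\ker\rho$. Chebotarev's theorem and \eqref{pairing} give the
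required place.
\end{proof}

\begin{prop}\label{approx}
Let $\rho$ and $\Sigma$ be as in Lemma~\ref{signs}, and let $m\ge2$. For
$v\in\Sigma$, let $r_v$ be any lift to $\Lambda/2^m$ whose reduction modulo $2$
is equivalent to $\rho|_{G_v}$. Then $\rho$ has a lift to $\Lambda/2^m$ that
is equivalent to $r_v$ at each $v\in\Sigma$ and admissible elsewhere.
\end{prop}

\begin{proof}
We may assume that $r_v$ reduces to $\rho|_{G_v}$. Take $Q$ from
Lemma~\ref{signs}. We use induction on $m$, for all $\Lambda,\rho,\Sigma$ at
once.

For $m=2$, apply Lemma~\ref{step} with $\fa=2\Lambda/4\Lambda\cong R$. Outside
$\Sigma$ start from admissible local lifts, unramified on $Q$ and almost
everywhere. A twist by $\kappa_v$ at $v\in Q$ gives $t\mapsto1+2\tilde e$,
which is admissible with $\zeta=-1$.

Now let the $r_v$ be given modulo $2^{m+1}$. The same argument would leave
inadmissible ramification $t\mapsto1+2^m\tilde e$ on an unknown subset of
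$Q$. We therefore prepare one lift for each subset, and lift them all
together.

\emph{Step 1: a larger ring.} Let $\Lambda'$ be the ring of tuples
$(a_J)_{J\subset Q}$ of elements of $\Lambda$ that are all congruent modulo
$2$. For $J\neq\emptyset$, let $\epsilon_J$ have entry $2$ at $J$ and $0$
elsewhere. Then $(1-\epsilon_J)^2=1$, and
\[
R'=\Lambda'/2=R\oplus\bigoplus_{J\neq\emptyset}R\epsilon_J,
\]
where all products of two $\epsilon$'s vanish in $R'$.

Let $Q'$ be given by Lemma~\ref{signs} for $\Sigma\cup Q$. Choose distinct
sign places $v_J\notin\Sigma\cup Q\cup Q'$ at which $\rho$ is unramified. By
(D2) there is a global cocycle $h_J$ in $M$ whose class lies in
$\kappa_{v_J}+H^1_\unr$ at $v_J$, and satisfies the conditions for
$(\Sigma\cup Q,Q')$ elsewhere. Put
\[
\rho'=\Bigl(1+\sum_{J\neq\emptyset}\epsilon_Jh_J\Bigr)\rho .
\]
This lift to $R'$ is equivalent to $\rho$ at the places of $\Sigma\cup Q$. It
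is admissible, the new values of $\zeta$ being products of elements
$1-\epsilon_J$. It is also large. Indeed, $\rho'(\CI)$ surjects onto
$\Gamma_R$ and contains the conjugates of
$\rho'(t_{v_J})=1+\epsilon_J\tilde e$. By (a) it therefore fills
$\Gamma_{R'}$ modulo the square of the maximal ideal. Commutators give the
rest, since $[\g,\g]=\g$.

\emph{Step 2: lifting.} Let $A$ be the ring of tuples $(a_J)_{J\subset Q}$ in
$\Lambda/2^{m+1}$ that are all congruent modulo $2$. The ideal $\fa=2^mA$
consists of constant tuples. So $\fa\cong R$ and $M_n^0(\fa)\cong M$, while
$A/\fa=\Lambda'/2^m$.

Define local lifts $\tilde r_v$ to $A$ as follows. For $v\in\Sigma$, all
components are $r_v$. For $v\in Q$, choose an unramified lift $r_v$ of
$\rho|_{G_v}$ to $\Lambda/2^{m+1}$, and let the $J$-component be
\[
(1+2^m\kappa_v)r_v\ \text{ if }v\in J,\qquad r_v\ \text{ if }v\notin J.
\]
Since $2^{m-1}\epsilon_J\in2A$, each $\tilde r_v$ reduces to $\rho|_{G_v}$
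over $R'$. By induction, $\rho'$ has a lift to $A/\fa$ that is equivalent to
$\tilde r_v\bmod\fa$ on $\Sigma\cup Q$ and admissible elsewhere.

Lift it to $A$ by Lemma~\ref{step}, using the conditions for $(\Sigma,Q)$.
The result is admissible outside $\Sigma\cup Q$ and equivalent to
$\tilde r_v$ on $\Sigma$. On $Q$, up to equivalence and unramified twists, it
is $(1+2^m\kappa_v)\tilde r_v$ for $v$ in some subset $J$, and $\tilde r_v$
for the other $v$. Take its $J$-component. At each $v\in J$ the two twists by
$\kappa_v$ cancel, so this component is unramified on $Q$. It is the required
lift to $\Lambda/2^{m+1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{general} for $\ell=2$]
For $w\in T_1$, compactness of $2W$ shows that finitely many conditions from
Lemma~\ref{high} cover all the $r_{w,x}$. In each of them $L_w$ contains a
class with $c(t)=N$. Choose one at each $w\in T_1$. Add the conditions already
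fixed on $T_0$, the minimal condition on $S$, and the unramified condition
elsewhere. By Lemma~\ref{inflated} and \eqref{pairing}, the key lemma applies
with the triple \eqref{split}. It gives a finite set of split places that
makes $H_L^*$ vanish.

Do this for each of the finitely many choices at $T_1$, taking the resulting
sets disjoint. Let $\Sigma$ be the union of these sets and $T_0$, and let
$m\ge2$ bound the levels of all the conditions that occur. Apply
Proposition~\ref{approx} with $\Lambda=W$ and $\rho=\rhobar$, prescribing
$r_{w,2}$ on $T_0$ and the unramified lift $r_{w,0}$ on the rest of $\Sigma$.
We get a lift $\rho_m$ modulo $2^m$.

On $T_1$ this lift satisfies one of our choices. Take the corresponding system
with $H_L^*=0$. Then $\rho_m$ satisfies all its conditions, except at finitely
many sign places where $\zeta=-1$. There, replace $\CC_v$ by the set of
admissible lifts to $W$ with $\zeta=-1$. This is a local condition with the same
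space $L_v=H^1_\unr$, so $H_L^*$ is still zero. Lemma~\ref{limit} and
Proposition~\ref{rplace} complete the proof.
\end{proof}

\end{document}
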